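\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
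\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[Degrees of bases of verbally prime $T$-ideals]{A quadratic lower bound for the degrees of bases of verbally prime $T$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the degrees of generators of verbally prime $T$-ideals in
characteristic zero. We prove that, for $n\geq303$, the identity of
algebraicity of the $n\times n$ matrix algebra is not a consequence of
all the identities of smaller degree. Hence every basis of the identities
of $n\times n$ matrices contains a polynomial of degree at least
$n(n+3)/2$, although the first identity occurs in degree $2n$.
The same bound holds for every verbally prime $T$-ideal of size $n$.
The main tool is a family of alternating forms attached to an identity,
which reduces the problem to Kuzmin's lower bound in the Nagata--Higman
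theorem. As an application, we bound from below the degrees of bases of
products of verbally prime $T$-ideals.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Over a field $\kk$ of characteristic zero, every $T$-ideal has a finite
basis, and the verbally prime $T$-ideals are the building blocks of the
structure theory. Both facts are due to Kemer \cite{Kemer}.
Zheng and Zhu \cite{ZZ} have recently determined all inclusions between
products of verbally prime $T$-ideals, using Vandermonde-type separating
polynomials. Their criterion does not require generators of the factors,
and these remain unknown in almost all cases. Finding a basis of
$I_n=\Id(\Mat_n(\kk))$ is one of the central open problems of the subject;
see \cite{DrenskyBook}, \cite{DF}.

A first question is how far one must look for such a basis.
For a nonzero $T$-ideal $U$, let $D(U)$ be the least $d$ such that $U$
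is generated by polynomials of degree at most $d$.
The first identity of $\Mat_n(\kk)$ is the standard polynomial $\st_{2n}$
\cite{AL}. The work of Razmyslov \cite{Razmyslov73} and Drensky
\cite{Drensky81} gives a basis of $I_2$, with $D(I_2)=5$.
The standard identity implies all identities of degree $2n+1$ for $n\geq3$
\cite{Leron}, and all those of degree $2n+2$ for $n=3,4,5$
\cite{DKas}, \cite{BDDK}. Further identities for $n=3$ appear in
\cite{Domokos}, and \cite{DK} gives a recent account of low degrees.

The closest earlier work is that of Bergman \cite{Bergman}, who described
the identities of $\Mat_n(\kk)$ that are linear in $n$ variables and
involve one more. The basic example is the identity of algebraicity
\[
a_n=\sum_{\pi\in\Sym_{\{0,\dots,n\}}}\sgn(\pi)\,
x^{\pi(0)}z_1x^{\pi(1)}z_2\cdots z_nx^{\pi(n)},
\]
of degree $n(n+3)/2$. It is classical that $a_n$ does not follow from
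$\st_{2n}$ for $n\geq2$; see \cite{DrenskyBook}. This leaves open whether
$a_n$ follows from other identities of low degree. We are not aware of an
earlier lower bound for $D(I_n)$ that grows faster than linearly.

Our first result shows that no collection of identities of smaller degree
implies $a_n$. It applies to all the verbally prime algebras $M_{p,q}$,
where $M_{n,0}$ has the same identities as $\Mat_n(\kk)$.

\begin{maintheorem}[Theorem~\ref{thm:algebraicity}]\label{main:A}
Let $p\geq q\geq0$ and $n=p+q\geq303$. Then $a_n$ is an identity of
$M_{p,q}$, and it is not a consequence of the identities of $M_{p,q}$ of
degree less than $n(n+3)/2$. In particular, $D(I_n)\geq n(n+3)/2$.
\end{maintheorem}

Some linear combinations of the $n!$ polynomials obtained by permuting the
$z_i$ in $a_n$ do follow from identities of smaller degree.
Our second result shows that such combinations are controlled by a nil
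identity.

\begin{maintheorem}[Theorem~\ref{thm:nil}]\label{main:B}
Let $p\geq q\geq0$, $n=p+q\geq15$, and $m=\lceil(n-2)/12\rceil-1$.
Suppose that
\[
\sum_{\pi\in\Sym_n}\kappa_\pi\sgn(\pi)\,a_n(x,z_{\pi(1)},\dots,z_{\pi(n)})
\]
is a consequence of the identities of $M_{p,q}$ of degree less than
$n(n+3)/2$. Then $\sum_\pi\kappa_\pi z_{\pi(1)}\cdots z_{\pi(n)}$ is a
consequence of $z^m$. The vectors $(\kappa_\pi)$ satisfying the hypothesis
form a space of dimension $o(n!)$.
\end{maintheorem}

The bound extends to all verbally prime $T$-ideals and to the products
studied in \cite{ZZ}. The size of a verbally prime $T$-ideal is the order
of the matrices that define it.

\begin{maintheorem}[Theorem~\ref{thm:products}]\label{main:C}
Let $P_1,\dots,P_r$ be nonzero proper verbally prime $T$-ideals of sizes
$n_1,\dots,n_r\geq303$. Every basis of $P_1\cdots P_r$ contains a
polynomial of degree at least $\sum_i n_i(n_i+3)/2$.
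\end{maintheorem}

Samoilov \cite{Samoilov} constructs identities of $M_{p,q}$ of degree
$2pq+2p+q$ and conjectures that there are none of smaller degree.
His conjecture would imply the second assertion of
Theorem~\ref{main:A} when $p-q\leq1$, but not otherwise. We do not use it.
We do not find a basis of $I_n$ or the exact value of $D(I_n)$.
The restriction $n\geq303$ comes from a pigeonhole argument, and we do not
know whether it can be removed.

The proofs start from the encoding of powers of one variable by commuting
indeterminates, which goes back to Formanek \cite{Formanek} and Bergman
\cite{Bergman} and also underlies \cite{ZZ}.
A consequence of lower identities with the multidegree of $a_n$ must come
from one identity $g$ by a single substitution $y=x^2$.
Using a theorem of Kleitman and Lov\'asz \cite{Lovasz}, we attach to $g$
alternating forms whose entries have degree only $n-2$.
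Their values are invariant under rearrangements of subwords that begin and
end at the same eigenvalue of $x$. An interpolation in the manner of Alon
and F\"uredi \cite{AF} then shows that the coefficients $\kappa_\pi$ are
determined by values with many repeated eigenvalues. This produces the nil
identity.

The paper is organized as follows.
Section~\ref{sec:preliminaries} recalls the results we use.
Section~\ref{sec:reduction} reduces the problem to the substitution $y=x^2$.
Section~\ref{sec:forms} constructs the alternating forms and proves their
invariance.
Section~\ref{sec:algebraicity} proves Theorems~\ref{main:A}
and~\ref{main:B}.
Section~\ref{sec:products} treats the remaining verbally prime $T$-ideals
and products.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $\kk$ has characteristic zero, and $\F$ is the free associative
algebra without constant term on countably many variables.
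We write $\Sym_J$ for the symmetric group of a set $J$ and compose
permutations from right to left.

\subsection{Consequences of identities}

We first describe how identities of one degree arise from those of the
preceding degree.

\begin{definition}
A basis of a $T$-ideal $U$ is a set that generates $U$ as a $T$-ideal.
Let $U^{<d}$ be the $T$-ideal generated by the elements of $U$ of degree
less than $d$.
\end{definition}

For $U\ne0$, the number $D(U)$ is the largest $d$ for which $U$ and
$U^{<d}$ have different homogeneous components of degree $d$.
Every basis of $U$ contains a polynomial of degree at least $D(U)$.

\begin{lemma}\label{lem:elementary}
Every multihomogeneous polynomial of degree $d$ in $U^{<d}$ is a linear
combination of polynomials of the same multidegree of the forms
\[
uh,\qquad hu,\qquad h|_{y=uv}.
\]
Here $u$ and $v$ are variables, possibly equal, $h\in U$ is
multihomogeneous of degree $d-1$, and in the last case $h$ is linear in $y$.
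\end{lemma}

\begin{proof}
The ideal $U^{<d}$ is spanned by the polynomials $wf(w_1,\dots,w_r)w'$,
where $f\in U$ is multilinear of degree $r<d$, the $w_i$ are monomials, and
$w,w'$ are possibly empty monomials. Suppose that such a polynomial has
degree $d$. If $w$ or $w'$ is nonempty, remove its outermost letter.
Otherwise some $w_i$ has length at least two, and we replace its first two
letters by a new variable $y$.
\end{proof}

We also need Kuzmin's lower bound in the Nagata--Higman theorem
\cite{Kuzmin}; see also \cite{DF}.

\begin{theorem}\label{thm:kuzmin}
If $n<m(m+1)/2$, then $z_1\cdots z_n$ is not a consequence of $z^m$.
\end{theorem}

\subsection{Verbally prime \texorpdfstring{$T$}{T}-ideals}

Let $\E=\E_0\oplus\E_1$ be the exterior algebra on countably many
generators. For $n=p+q$, let $M_{p,q}\subseteq\Mat_n(\E)$ consist of the
matrices whose diagonal blocks, of orders $p$ and $q$, have entries in
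$\E_0$ and whose other two blocks have entries in $\E_1$.
By \cite{Kemer}, the nonzero proper verbally prime $T$-ideals are the ideals
$\Id(M_{p,q})$ with $p\geq q\geq0$, $p\geq1$, and the ideals
$\Id(\Mat_n(\E))$ with $n\geq1$. In both cases we call $n$ the size.

For a finite set $J$, let $\Cyc(J)\subseteq\Sym_J$ be the set of cycles of
length $|J|$. We call these permutations cyclic.
The following is a special case of the description of the trace identities
of $M_{p,q}$ by Razmyslov \cite{Razmyslov85} and Berele \cite{Berele}.
It is used only in Section~\ref{sec:products}.

\begin{theorem}\label{thm:trace}
Let $p,q\geq0$, $p+q\geq1$ and $J=\{0,\dots,r\}$. If
\[
\sum_{\sigma\in\Cyc(J)}\kappa(\sigma)\,
x_{\sigma(0)}x_{\sigma^2(0)}\cdots x_{\sigma^r(0)}
\]
is an identity of $M_{p,q}$, then $\sum\kappa(\sigma)\sigma$ annihilates
every irreducible $\Sym_J$-module whose partition $\lambda$ satisfies
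$\lambda_{p+1}\leq q$.
\end{theorem}

\subsection{Vandermonde ideals and interpolation}

For a finite ordered set $J$, let
$\Delta_J=\prod_{i<j}(t_j-t_i)$, with $i,j\in J$.
The next theorem is due to Kleitman and Lov\'asz \cite{Lovasz}.

\begin{theorem}\label{thm:KL}
Let $2\leq n\leq|J|$. The ideal of polynomials vanishing at all points of
$\kk^J$ with fewer than $n$ distinct coordinates is generated by the
$\Delta_{J'}$ with $J'\subseteq J$ and $|J'|=n$.
\end{theorem}

The following lemma is a variant of an argument of Alon and F\"uredi
\cite{AF}.

\begin{lemma}\label{lem:interpolation}
Let $\Sigma\subset\kk$ consist of $0$ and $s\geq1$ nonzero elements, let
$J$ be finite, and let $d\geq0$. Let $Y$ be the set of points of $\Sigma^J$
with at most $d/s$ zero coordinates. There are scalars $\mu_t$, $t\in Y$,
such that $f(0)=\sum_{t\in Y}\mu_tf(t)$ for every polynomial $f$ on $\kk^J$
of degree at most $d$.
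\end{lemma}

\begin{proof}
It suffices to show that such an $f$ vanishes on $\Sigma^J$ if it vanishes
on $Y$. Otherwise, choose $t\in\Sigma^J$ with $f(t)\ne0$ whose set $Z$ of
zero coordinates is minimal. Then $s|Z|>d$.
Fix the coordinates outside $Z$. The resulting polynomial vanishes on
$\Sigma^Z$ except at the origin. Its iterated divided difference with nodes
$\Sigma$ in each variable is therefore nonzero. But this divided difference
annihilates all polynomials of degree less than $s|Z|$.
\end{proof}

\section{Reduction to a single substitution}\label{sec:reduction}

We encode polynomials that are linear in all variables but one by cyclic
permutations and commutative polynomials. We then determine how $a_n$ could
follow from identities of smaller degree.

\subsection{Circular words}

We view $\sigma\in\Cyc(J)$ as a circular word in which the letter $i$ is
followed by $\sigma(i)$. The place between $i$ and $\sigma(i)$ is called
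the gap $i$. Thus a gap keeps its name when the word is rearranged.
Two disjoint pairs cross in $\sigma$ if their elements alternate around the
circle. We use two elementary facts.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1}
For distinct $a,b,c,d$, the permutation $\sigma(a\,b)(c\,d)$ is cyclic if
and only if $\{a,b\}$ and $\{c,d\}$ cross in $\sigma$. In this case these
four elements occur in it in the reverse cyclic order.
\item\label{C2}
Cutting $\sigma$ at the gaps in a nonempty set $G$ gives $|G|$ blocks.
The cyclic permutations in $\sigma\Sym_G$ are exactly the circular
arrangements of these blocks. Moving one block into another gap of $G$
multiplies $\sigma$ on the right by a $3$-cycle on that gap and the two
gaps bounding the block.
\end{enumerate}

\begin{definition}\label{def:bracket}
Let $0\in J$ and $|J|=r+1$. Take variables $x$ and $z_i$ for
$i\in J\setminus\{0\}$. For $\sigma\in\Cyc(J)$, define
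\[
\Bigl[\prod_{i\in J}t_i^{k_i},\,\sigma\Bigr]
=x^{k_0}\,z_{\sigma(0)}x^{k_{\sigma(0)}}\,
z_{\sigma^2(0)}x^{k_{\sigma^2(0)}}\cdots
z_{\sigma^r(0)}x^{k_{\sigma^r(0)}}.
\]
Extend this linearly to $[H,\sigma]$ for $H\in\kk[t_i\mid i\in J]$.
\end{definition}

Every polynomial in $x$ and the $z_i$ that is linear in each $z_i$ has a
unique expression $\sum_\sigma[H_\sigma,\sigma]$.
We set $H_\sigma=0$ when $\sigma$ is not cyclic.

\begin{lemma}\label{lem:nil}
Let $\sigma\in\Cyc(J)$ and $G\subseteq J$ with $|G|\geq2$. The sum of
$[1,\tau]$ over all cyclic $\tau\in\sigma\Sym_G$ is a consequence of
$z^{|G|-1}$.
\end{lemma}

\begin{proof}
Apply \ref{C2} and keep the block containing $0$ fixed. The sum has the
form
$w\bigl(\sum_\pi w_{\pi(1)}\cdots w_{\pi(|G|-1)}\bigr)w'$,
where the $w_i$ correspond to the other blocks. The middle factor is a
value of the complete linearization of $z^{|G|-1}$.
\end{proof}

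\subsection{Evaluations}

From now until the end of Section~\ref{sec:algebraicity}, let $p\geq2$,
$q\geq0$, $n=p+q$, and $I=\{0,\dots,n\}$.
For $q=0$, part \textup{(ii)} of the next lemma is due to Bergman
\cite{Bergman}.

\begin{lemma}\label{lem:evaluation}
Let $f=\sum_{\sigma\in\Cyc(J)}[H_\sigma,\sigma]$ be an identity of
$M_{p,q}$, and let $\sigma\in\Cyc(J)$.
\begin{enumerate}
\item If $|J|\leq n$, then $H_\sigma=0$.
\item If $|J|=n+1$, then $\Delta_J$ divides $H_\sigma$.
\item If $|J|=n+2$ and $a,b,c,d\in J$ are distinct, then
$H_\sigma+H_{\sigma(a\,b)(c\,d)}$ vanishes on the subspace $t_a=t_b$,
$t_c=t_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t\in\kk^J$ as follows. In \textup{(i)} its coordinates are
distinct. In \textup{(ii)} the only coincidence is $t_a=t_b$, for a given
pair $\{a,b\}$. In \textup{(iii)} the only coincidences are $t_a=t_b$ and
$t_c=t_d$. There are distinct scalars $\alpha_1,\dots,\alpha_n$ and a map
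$o:J\to\{1,\dots,n\}$ with $t_i=\alpha_{o(i)}$. Since $p\geq2$, we may
assume that the repeated values have indices at most $p$.

Substitute
\[
x=\operatorname{diag}(\alpha_1,\dots,\alpha_n),\qquad
z_i=\eta_iE_{o(\sigma^{-1}(i)),\,o(i)}.
\]
Here $\eta_i=1$ if the matrix unit lies in a diagonal block, and the other
$\eta_i$ are distinct exterior generators. Consider the entry of the value
of $f$ in position $(o(0),o(\sigma^{-1}(0)))$.
A cyclic permutation $\tau$ contributes to it only if
$o\circ\tau^{-1}=o\circ\sigma^{-1}$, that is, if $\tau=\sigma\rho$ with
$o\circ\rho=o$. Its contribution is $H_\tau(t)$ times the product of the
$\eta_i$ in the order given by $\tau$.

The product of $\sigma$ and a transposition is not cyclic. So only
$\tau=\sigma$ contributes in \textup{(i)} and \textup{(ii)}, and
$H_\sigma(t)=0$. In \textup{(iii)}, the only other possibility is
$\tau=\sigma(a\,b)(c\,d)$. If this is cyclic, it arises by rearranging the
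three blocks, cut at $a,b,c,d$, that do not contain $0$. Each of these
blocks begins and ends at an index at most $p$, so it involves an even
number of exterior generators. The two products of the $\eta_i$ are
therefore equal, and $H_\sigma(t)+H_\tau(t)=0$.

The chosen points are Zariski dense in the corresponding subspaces, which
proves the lemma.
\end{proof}

\begin{lemma}\label{lem:identity}
For every $\sigma\in\Cyc(I)$, the polynomial $[\Delta_I,\sigma]$ is an
identity of $M_{p,q}$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed and replace $\E$ by an
exterior algebra on finitely many generators. Then $M_{p,q}$ becomes a
finite-dimensional algebra with semisimple quotient
$\Mat_p(\kk)\times\Mat_q(\kk)$. The elements $x$ whose image has $n$
distinct eigenvalues are Zariski dense, so it suffices to consider these.

The spectral idempotents of such an $x$ are simultaneously conjugate to the
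diagonal matrix units. After conjugation, $x$ is thus diagonal, with
entries $\alpha_1,\dots,\alpha_n$ in the central subalgebra $\E_0$.
Every entry of the value of $[\Delta_I,\sigma]$ is then a sum of multiples
of elements $\Delta_I(\alpha_{i_0},\dots,\alpha_{i_n})$. These vanish,
since two of the $n+1$ indices coincide.
\end{proof}

If $\sigma$ is the cycle $(0\ \pi(1)\ \cdots\ \pi(n))$, then
\begin{equation}\label{eq:dictionary}
[\Delta_I,\sigma]=\sgn(\pi)\,a_n(x,z_{\pi(1)},\dots,z_{\pi(n)}),
\qquad [1,\sigma]=z_{\pi(1)}\cdots z_{\pi(n)}.
\end{equation}

\begin{proposition}\label{prop:reduction}
Suppose that $f=\sum_\sigma\kappa(\sigma)[\Delta_I,\sigma]$, with
$\kappa(\sigma)\in\kk$, is a consequence of the identities of $M_{p,q}$ of
degree less than $n(n+3)/2$. Then $f=g|_{y=x^2}$ for an identity $g$ of
$M_{p,q}$ that is linear in each of $z_1,\dots,z_n,y$ and has degree
$\binom{n+1}{2}-2$ in $x$.
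\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:elementary}. In a term $z_ih$, $hz_i$ or
$h|_{y=z_iz_j}$, the identity $h$ involves only $n-1$ variables besides
$x$. Hence $h=0$ by Lemma~\ref{lem:evaluation}\textup{(i)}.
In a term $xh$, $hx$, $h|_{y=xz_i}$ or $h|_{y=z_ix}$, it involves $n$
variables besides $x$ and has degree $\binom{n+1}{2}-1$ in $x$. Hence $h=0$
by Lemma~\ref{lem:evaluation}\textup{(ii)}. Only the terms $h|_{y=x^2}$
remain.
\end{proof}

\section{Alternating forms attached to an identity}\label{sec:forms}

Let $I^+=I\cup\{*\}$ and $z_*=y$. Throughout this section, fix an identity
\[
g=\sum_{\gamma\in\Cyc(I^+)}[H_\gamma,\gamma]
\]
of $M_{p,q}$, with all $H_\gamma$ homogeneous of degree $\binom{n+1}{2}-2$.
We replace the $H_\gamma$ by alternating forms of much smaller degree and
prove an invariance property of their values.

\subsection{The construction of the forms}

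By Lemma~\ref{lem:evaluation}\textup{(iii)} and \ref{C1},
\begin{equation}\label{eq:noncrossing}
\text{$H_\gamma=0$ on the subspace $t_a=t_b$, $t_c=t_d$, if $\{a,b\}$ and
$\{c,d\}$ do not cross in $\gamma$.}
\end{equation}
Here and below the two pairs are disjoint when we say that they cross or do
not cross. Let $\eps_i$, $i\in I^+$, be the coordinate functions on
$\kk^{I^+}$.

\begin{lemma}\label{lem:forms}
For each $\gamma\in\Cyc(I^+)$ there is an alternating bilinear form
$W_\gamma(t)$ on the span of the $\eps_i$, whose entries are homogeneous
polynomials of degree $n-2$ in $t$, with the following properties.
Let $\varphi=\eps_a-\eps_b$ and $\psi=\eps_c-\eps_d$ be linearly
independent, and let $L$ be the subspace $t_a=t_b$, $t_c=t_d$.
\begin{enumerate}
\item Let $J\subset I^+$ be a set of $n$ indices whose coordinates are
independent on $L$. Then
$H_\gamma=\pm W_\gamma(\varphi,\psi)\Delta_J$ on $L$, with a sign that does
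not depend on $\gamma$.
\item If $\{a,b\}$ and $\{c,d\}$ do not cross in $\gamma$, then
$W_\gamma(\varphi,\psi)=0$ on $L$.
\item If they cross, then
$W_{\gamma(a\,b)(c\,d)}(\varphi,\psi)=-W_\gamma(\varphi,\psi)$ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $H_\gamma(t)=0$ if $t$ has fewer than $n$ distinct
coordinates. Such a point has four equal coordinates, or an equal triple
and a disjoint equal pair, or three disjoint equal pairs.
In the first two cases it has two equal pairs that do not cross, so
\eqref{eq:noncrossing} applies. In the third case we may therefore assume
that the three pairs cross each other. Let $\rho_1,\rho_2,\rho_3$ be the
corresponding transpositions. Then $\gamma\rho_1\rho_2$ and
$\gamma\rho_1\rho_3$ are cyclic, and
Lemma~\ref{lem:evaluation}\textup{(iii)} gives
\[
H_\gamma(t)=-H_{\gamma\rho_1\rho_2}(t)=H_{\gamma\rho_1\rho_3}(t)
=-H_\gamma(t).
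\]
So $H_\gamma(t)=0$ in this case as well.

By Theorem~\ref{thm:KL}, $H_\gamma$ lies in the ideal generated by the
$\Delta_J$ with $|J|=n$. These are the coordinates of
$v_0\wedge\cdots\wedge v_{n-1}$, where $v_k=(t_i^k)_{i\in I^+}$.
Since $|I^+|=n+2$, there is a bivector $W_\gamma$ with polynomial
coefficients such that
\[
W_\gamma\wedge v_0\wedge\cdots\wedge v_{n-1}=H_\gamma\cdot\omega,
\]
where $\omega$ is the wedge product of the standard basis vectors.
We may take its coefficients homogeneous of degree
$\binom{n+1}{2}-2-\binom n2=n-2$. We regard $W_\gamma$ as an alternating
form on the dual space.

On $L$, both $\varphi$ and $\psi$ annihilate every $v_k$. Moreover,
$\varphi$, $\psi$ and the $\eps_j$ with $j\in J$ form a basis of
determinant $\pm1$. Evaluating the displayed equation on this basis gives
\textup{(i)}. Since $\Delta_J$ is a nonzero polynomial on $L$, parts
\textup{(ii)} and \textup{(iii)} follow from \eqref{eq:noncrossing} and
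Lemma~\ref{lem:evaluation}\textup{(iii)}.
\end{proof}

Parts \textup{(ii)} and \textup{(iii)} hold at every point of $L$,
including the points where $\Delta_J$ vanishes. It is at such points that
we use them.

\subsection{Invariance under rearrangements}

\begin{lemma}\label{lem:invariance}
Let $a,b,c,d$ be distinct and occur in this cyclic order in
$\gamma\in\Cyc(I^+)$. Let $t$ satisfy $t_a=t_c$ and $t_b=t_d$.
Suppose that $G\subseteq I^+\setminus\{a,b,c,d\}$ lies in one of the four
arcs determined by $a,b,c,d$, and that $t$ is constant on $G$ with value
$t_a$ or $t_b$. Then
\[
W_\delta(t)(\eps_a-\eps_c,\ \eps_b-\eps_d)
\]
has the same value for all cyclic $\delta\in\gamma\Sym_G$.
\end{lemma}

\begin{proof}
Replacing $(a,b,c,d)$ by $(b,c,d,a)$ does not change the displayed
expression. So we may assume that $t$ is constant on $N=G\cup\{a,c\}$.

In a cyclic permutation $\delta$, the elements $b$ and $d$ divide the
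circle into two sides. If $N$ meets both sides, choose $i,j\in N$ so that
$i,b,j,d$ occur in this cyclic order, and put
\[
w(\delta)=W_\delta(t)(\eps_i-\eps_j,\ \eps_b-\eps_d).
\]
By Lemma~\ref{lem:forms}\textup{(ii)}, this does not depend on the choice
of $i$ and $j$. In $\delta(i\,j)(b\,d)$ these four elements occur in the
order $j,b,i,d$, by \ref{C1}. Hence Lemma~\ref{lem:forms}\textup{(iii)}
gives
\begin{equation}\label{eq:move}
w\bigl(\delta(i\,j)(b\,d)\bigr)=w(\delta)
\end{equation}
whenever $i,j\in N$ lie on opposite sides.

Next let $\rho\in\Sym_N$ be a $3$-cycle whose support meets both sides, and
suppose that $\delta\rho$ is cyclic. Write $\rho=(i\,j)(i'\,j')$ with $i$
and $j$ on opposite sides. Then $\delta_1=\delta(i\,j)(b\,d)$ is cyclic,
and $\delta\rho=\delta_1(i'\,j')(b\,d)$. By \ref{C1}, the elements $i'$ and
$j'$ lie on opposite sides in $\delta_1$. Two applications of
\eqref{eq:move} give $w(\delta\rho)=w(\delta)$.

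Now cut $\gamma$ at the gaps in $N$. By \ref{C2} and the preceding
paragraph, $w$ is unchanged when a block containing neither $b$ nor $d$ is
moved into a gap of $N$ on the other side. Two such moves put the block
into any gap of $N$ on its original side.
Since $G$ lies in one arc, every cyclic $\delta\in\gamma\Sym_G$ arises by
permuting the blocks between consecutive gaps of $G$ in that arc. These
blocks contain none of $a,b,c,d$. Thus $w(\delta)=w(\gamma)$, and
$a,b,c,d$ occur in $\delta$ in the same order as in $\gamma$.
This proves the lemma.
\end{proof}

\section{The identity of algebraicity}\label{sec:algebraicity}

We now express the coefficients $\kappa(\sigma)$ of
Proposition~\ref{prop:reduction} through the forms $W_\gamma$.
For $\sigma\in\Cyc(I)$ and $e\in I$, let $\sigma_e\in\Cyc(I^+)$ be obtained
by inserting $*$ immediately after $e$.
For $B\subseteq I$, let $1_B\in\kk^I$ be its characteristic vector.

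\begin{lemma}\label{lem:coefficient}
Let $g$ be as in Section~\ref{sec:forms}, and suppose that
$g|_{y=x^2}=\sum_\sigma\kappa(\sigma)[\Delta_I,\sigma]$.
For each $\sigma\in\Cyc(I)$ there is a polynomial $Q_\sigma$ on $\kk^I$, of
degree at most $n-2$, with the following properties.
\begin{enumerate}
\item $Q_\sigma(0)=\kappa(\sigma)$.
\item Let $e,i,j\in B\subseteq I$ be distinct and occur in this cyclic
order in $\sigma$. Let $t^B\in\kk^{I^+}$ be $1$ on $B\cup\{*\}$ and $0$
elsewhere. Then
\[
Q_\sigma(1_B)=\pm\tfrac12\,
W_{\sigma_e}(t^B)(\eps_e-\eps_i,\ \eps_*-\eps_j),
\]
with a sign that does not depend on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing the coefficients of $\sigma$ gives
\[
\kappa(\sigma)\Delta_I=\sum_{e\in I}t_e^2\,H_{\sigma_e}\big|_{t_*=t_e}.
\]
The pair $\{e,*\}$ crosses no pair in $\sigma_e$. By
\eqref{eq:noncrossing}, the restriction $H_{\sigma_e}|_{t_*=t_e}$ is
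divisible by $\Delta_{I\setminus\{e\}}$.
Put $\pi_e=\prod_{k\in I\setminus\{e\}}(t_e-t_k)$, so that
$\Delta_I/\pi_e=\pm\Delta_{I\setminus\{e\}}$. We obtain homogeneous
polynomials $R_e$ of degree $n-2$ with
\begin{equation}\label{eq:R}
H_{\sigma_e}\big|_{t_*=t_e}=R_e\,\frac{\Delta_I}{\pi_e},
\qquad
\kappa(\sigma)=\sum_{e\in I}\frac{t_e^2R_e}{\pi_e}.
\end{equation}

The last sum has no pole along $t_e=t_k$, so $R_e=R_k$ on this hyperplane.
Consequently the Lagrange interpolant
\[
R(s;t)=\sum_{e\in I}\frac{R_e(t)}{\pi_e}\prod_{k\ne e}(s-t_k)
\]
is a polynomial in $s$ and $t$. It is homogeneous of degree $n-2$, and
$R(t_e;t)=R_e(t)$. Since $s^2R(s;t)$ has degree at most $n$ in $s$, the
last sum in \eqref{eq:R} is its coefficient of $s^n$. Thus
$\kappa(\sigma)=R(1;0)$. Define $Q_\sigma(t)=R(1;t)$. This gives
\textup{(i)}.

For \textup{(ii)}, note that $Q_\sigma(1_B)=R_e(1_B)$. Put
\[
\varphi_1=\eps_e-\eps_*,\qquad
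\varphi_2=\eps_*-\eps_i,\qquad
\varphi_3=\eps_i-\eps_j.
\]
Compare \eqref{eq:R} with Lemma~\ref{lem:forms}\textup{(i)} on the subspace
$t_e=t_*=t_i$, taking $J=I\setminus\{e\}$. This gives
$R_e=\pm W_{\sigma_e}(\varphi_1,\varphi_2)$ on that subspace, with a sign
independent of $\sigma$.

Write $W=W_{\sigma_e}(t^B)$. The elements $e,*,i,j$ occur in this order in
$\sigma_e$, and $t^B$ takes the same value on them.
Lemma~\ref{lem:forms}\textup{(ii)} therefore gives
\[
W(\varphi_1,\varphi_3)=0,\qquad
W(\varphi_2,\varphi_1+\varphi_2+\varphi_3)=0.
\]
Hence $W(\varphi_2,\varphi_3)=W(\varphi_1,\varphi_2)$, and
$W(\varphi_1+\varphi_2,\varphi_2+\varphi_3)=2W(\varphi_1,\varphi_2)$.
This is \textup{(ii)}.
\end{proof}

We combine this formula with two interpolations. The first provides three
gaps to which Lemma~\ref{lem:coefficient}\textup{(ii)} applies.
The second uses two nonzero values instead of one, and so leaves only about
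half of the coordinates equal to zero.

\begin{theorem}\label{thm:nil}
Let $n\geq15$ and $h=\lceil(n-2)/12\rceil$. Suppose that
$\sum_\sigma\kappa(\sigma)[\Delta_I,\sigma]$ is a consequence of the
identities of $M_{p,q}$ of degree less than $n(n+3)/2$. Then
$\sum_\sigma\kappa(\sigma)[1,\sigma]$ is a consequence of $z^{h-1}$.
The functions $\kappa$ satisfying the hypothesis form a space of dimension
$o(n!)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the space of functions on $\Cyc(I)$ spanned by the
characteristic functions of the sets $\sigma\Sym_G\cap\Cyc(I)$ with
$|G|=h$. By Lemma~\ref{lem:nil}, the first assertion follows if
$\kappa\in\mathcal N$. So does the second, because
\[
\frac{\dim\mathcal N}{n!}\leq
\binom{n+1}{h}\frac{(n+1)!}{h!\,n!}\leq\frac{(n+1)2^{n+1}}{h!}
\longrightarrow0.
\]

Choose $g$ as in Proposition~\ref{prop:reduction}, and let $Q_\sigma$ be as
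in Lemma~\ref{lem:coefficient}. Apply Lemma~\ref{lem:interpolation} with
$\Sigma=\{0,1\}$ and $d=n-2$. Since $|I|=n+1$, there are scalars
$\lambda_B$, independent of $\sigma$, such that
\[
\kappa(\sigma)=\sum_{|B|\geq3}\lambda_BQ_\sigma(1_B).
\]
Fix $B$ and three distinct elements $e,i,j\in B$. Let $\Omega$ be the set
of $\sigma\in\Cyc(I)$ in which $e,i,j$ occur in this cyclic order.
For $t\in\kk^{I^+}$, define a function $\Phi_t$ on $\Cyc(I)$ by
\[
\Phi_t(\sigma)=
\begin{cases}
W_{\sigma_e}(t)(\eps_e-\eps_i,\ \eps_*-\eps_j),&\sigma\in\Omega,\\
0,&\sigma\notin\Omega.
\end{cases}
\]
The complement of $\Omega$ is obtained by interchanging $i$ and $j$. By
Lemma~\ref{lem:coefficient}\textup{(ii)}, it therefore suffices to show
that $\Phi_{t^B}\in\mathcal N$.

For each $\sigma$, the value $\Phi_t(\sigma)$ is a polynomial of degree at
most $n-2$ in $t$. Let $t^{B,v}$ be obtained from $t^B$ by changing the
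coordinates $*$ and $j$ to $v$. By interpolation in $v$, the function
$\Phi_{t^B}$ is a linear combination of the $\Phi_{t^{B,v}}$ with
$v=2,\dots,n$. For each such $v$, apply Lemma~\ref{lem:interpolation} to
the coordinates in $I\setminus B$, with $\Sigma=\{0,1,v\}$ and $d=n-2$.
We find that $\Phi_{t^B}$ is a linear combination of functions $\Phi_t$ for
which, for some $v$,
\[
t_e=t_i=1,\qquad t_*=t_j=v,\qquad t\in\{0,1,v\}^{I^+},
\]
and $t$ has at most $(n-2)/2$ zero coordinates.

Fix such a $t$. At least $(n-2)/2$ of the $n-2$ elements
$k\in I\setminus\{e,i,j\}$ satisfy $t_k\in\{1,v\}$.
Each $\sigma\in\Omega$ distributes $I\setminus\{e,i,j\}$ among the three
arcs determined by $e,i,j$. Partition $\Omega$ according to this
distribution, and consider one part $\Omega'$.
There are three arcs and two nonzero values. Hence there is a set
$G\subseteq I\setminus\{e,i,j\}$ with $|G|=h$ that lies in one arc for all
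$\sigma\in\Omega'$, and on which $t$ is constant with value $1$ or $v$.

By \ref{C2}, the part $\Omega'$ is a union of sets
$\sigma\Sym_G\cap\Cyc(I)$. For $\rho\in\Sym_G$ with $\sigma\rho$ cyclic, we
have $(\sigma\rho)_e=\sigma_e\rho$.
Lemma~\ref{lem:invariance}, with $(a,b,c,d)=(e,*,i,j)$, shows that $\Phi_t$
is constant on each of these sets. Summing over the parts gives
$\Phi_t\in\mathcal N$, as required.
\end{proof}

By \eqref{eq:dictionary}, this is Theorem~\ref{main:B}.
Kuzmin's bound now gives Theorem~\ref{main:A}.

\begin{theorem}\label{thm:algebraicity}
Let $p\geq q\geq0$ and $n=p+q\geq303$. Then $a_n$ is an identity of
$M_{p,q}$, and it is not a consequence of the identities of $M_{p,q}$ of
degree less than $n(n+3)/2$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:identity} and
\eqref{eq:dictionary}. Let $m=\lceil(n-2)/12\rceil-1$.
If the second assertion failed, then $z_1\cdots z_n$ would be a consequence
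of $z^m$, by Theorem~\ref{thm:nil}. But $m\geq25$, so
\[
n\leq12m+14<m(m+1)/2.
\]
This contradicts Theorem~\ref{thm:kuzmin}.
\end{proof}

The following classical example shows that $\kappa$ need not be zero in
Theorem~\ref{thm:nil}.

\begin{example}
Let $q=0$. The polynomial $\st_{2n}(x,x^2,\dots,x^n,z_1,\dots,z_n)$ is a
consequence of an identity of degree $2n$. By
Lemma~\ref{lem:evaluation}\textup{(ii)}, it equals
$\sum_\sigma\kappa(\sigma)[\Delta_I,\sigma]$ for some $\kappa$.
It is alternating in the $z_i$, and the monomial
$z_1xz_2x^2\cdots z_nx^n$ has coefficient $\pm1$. By
\eqref{eq:dictionary}, $\kappa$ is the constant function $\pm1$.
Thus $\sum_\sigma\kappa(\sigma)[1,\sigma]$ is, up to sign, the complete
linearization of $z^n$.
\end{example}

\section{Applications to products of verbally prime
\texorpdfstring{$T$}{T}-ideals}\label{sec:products}

We first treat the algebras $\Mat_n(\E)$, for which the bound follows
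directly from the theory of trace identities. We then show that the degrees
of bases are superadditive under products.

\begin{proposition}\label{prop:queer}
Every nonzero identity of $\Mat_n(\E)$ has degree at least $n(n+3)/2$.
\end{proposition}

\begin{proof}
It suffices to consider a nonzero multilinear identity, of degree $r$.
It is an identity of the subalgebra $M_{p,n-p}$ for every $0\leq p\leq n$.
The corresponding element of the group algebra of $\Sym_{r+1}$ acts
nontrivially on some irreducible module, with partition $\lambda$.
Theorem~\ref{thm:trace} gives $\lambda_{p+1}\geq n-p+1$ for
$0\leq p\leq n$. Hence $r+1\geq(n+1)(n+2)/2$.
\end{proof}

\begin{proposition}\label{prop:additive}
For nonzero $T$-ideals $U$ and $V$, we have $D(UV)\geq D(U)+D(V)$.
\end{proposition}

\begin{proof}
Let $d=D(U)$ and $d'=D(V)$. Choose a nonzero linear functional $\varphi$ on
$U$ that vanishes on $U^{<d}$ and on all homogeneous components of degree
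different from $d$. Then $\varphi$ vanishes on $\F U+U\F$. It also vanishes
on $f|_{y=uv}$ whenever $f\in U$ is linear in $y$ and $u,v$ are variables.
Choose $\psi$ for $V$ and $d'$ in the same way.

Every right ideal of the unital free algebra $\F^1$ is a free right module
\cite{Cohn}. So multiplication induces an isomorphism
$U\otimes_{\F^1}V\cong UV$. Since $\varphi(U\F)=\psi(\F V)=0$, the rule
\[
\chi(ff')=\varphi(f)\psi(f'),\qquad f\in U,\ f'\in V,
\]
defines a linear functional on $UV$. It is nonzero in degree $d+d'$.

The functional $\chi$ vanishes on $\F UV+UV\F$. A multihomogeneous
$h\in UV$ that is linear in $y$ is a sum of products $ff'$ in which $y$
occurs in exactly one factor. Hence $\chi(h|_{y=uv})=0$.
By Lemma~\ref{lem:elementary}, $\chi$ vanishes on the component of degree
$d+d'$ of $(UV)^{<d+d'}$. Therefore $D(UV)\geq d+d'$.
\end{proof}

\begin{theorem}\label{thm:products}
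Let $P_1,\dots,P_r$ be nonzero proper verbally prime $T$-ideals of sizes
$n_1,\dots,n_r\geq303$. Then
\[
D(P_1\cdots P_r)\geq\sum_{i=1}^r\frac{n_i(n_i+3)}{2}.
\]
\end{theorem}

\begin{proof}
By Kemer's classification, Theorem~\ref{thm:algebraicity} and
Proposition~\ref{prop:queer}, we have $D(P_i)\geq n_i(n_i+3)/2$ for every
$i$. Apply Proposition~\ref{prop:additive} repeatedly.
\end{proof}

\begin{corollary}
Let $A$ be the algebra of block upper triangular matrices over $\kk$ with
diagonal blocks of orders $n_1,\dots,n_r\geq303$. Every basis of $\Id(A)$
contains a polynomial of degree at least $\sum_in_i(n_i+3)/2$.
\end{corollary}

\begin{proof}
By Lewin's theorem \cite{Lewin}, $\Id(A)=I_{n_1}\cdots I_{n_r}$; see also
\cite{ZZ}. Apply Theorem~\ref{thm:products}.
\end{proof}

\end{document}
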